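\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbf L}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Burgers--Poisson equation]{On the Burgers--Poisson equation with integrable data: a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35L03; Secondary: 35L65}
\keywords{Burgers--Poisson equation, entropy solution, Oleinik inequality, Picard iteration}

\begin{abstract}
We give a short proof of the theorem of Grunert and Nguyen on existence, uniqueness, stability and one-sided Lipschitz regularity of entropy solutions to the Burgers--Poisson equation with data in $\LL^1(\R)$. The solution is the limit of a single Picard iteration. The Oleinik type estimate, with a smaller constant, follows by comparing each iterate with itself in an accelerated frame.
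\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem for the Burgers--Poisson equation
\begin{equation}\label{BP}
u_t+\Big(\frac{u^2}{2}\Big)_x=G_x*u,\qquad u(0,\cdot)=\bar u,
\end{equation}
where the convolution is taken in $x$ and
\[
G(x)=-\tfrac12e^{-|x|},\qquad\text{so that}\qquad G_{xx}=G+\delta_0 .
\]
This model of shallow water waves goes back to Whitham \cite{W} and is also known as the Fornberg--Whitham equation. Its smooth solutions can break in finite time, so a global theory has to allow for shocks. We use the notion of solution from \cite{GN}, with the convention $\sign 0=0$.

\begin{definition}\label{def}
A {\bf weak entropy solution} of \eqref{BP} is a function $u$ such that
\begin{itemize}
\item[(i)] $u\in C([0,\infty[\,;\LL^1(\R))\cap\LL^\infty_{loc}(]0,\infty[\,;\LL^\infty(\R))$ and $u(0,\cdot)=\bar u$;
\item[(ii)] with $g=G_x*u$, the inequality
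\begin{equation}\label{entropy}
\iint\Big[|u-k|\Big(\phi_t+\frac{u+k}{2}\,\phi_x\Big)+\sign(u-k)\,g\,\phi\Big]\,dx\,dt\geq0
\end{equation}
holds for all $k\in\R$ and all $0\leq\phi\in C^1_c(]0,\infty[\times\R)$.
\end{itemize}
\end{definition}

Fellner and Schmeiser \cite{FS} constructed such solutions for $BV$ data. Grunert and Nguyen \cite{GN} proved well-posedness in $\LL^1(\R)$ together with an Oleinik type inequality. Their proof combines flux splitting, a nonlinear recursion for the one-sided Lipschitz constants, H\"older bounds for characteristics, a tightness estimate and a compactness theorem. Ftaka and Nguyen \cite{FN} have extended this approach to more general fluxes and kernels. H\"ormann \cite{H} obtained mild solutions in $\LL^1(\R)$ from nonlinear semigroup theory, a method which does not by itself give the one-sided bound. M{\ae}hlen and Xue \cite{MX} treated $\LL^2$ data, for which they found a one-sided bound that does not grow in time. They remark that a fixed point argument would give existence with less effort, but they use splitting in order to obtain the regularity.

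We show that a fixed point iteration gives the regularity as well, and that it reaches unbounded data with no additional limit. Writing $\norm{\cdot}_p$ for the norm of $\LL^p(\R)$, we prove the following.

\begin{theorem}\label{main}
Let $\bar u\in\LL^1(\R)$ and $M=\norm{\bar u}_1$. Then \eqref{BP} has exactly one weak entropy solution $u$. For every $t>0$ it satisfies
\begin{equation}\label{L1}
\norm{u(t,\cdot)}_1\leq Me^t
\end{equation}
and
\begin{equation}\label{Ol}
u(t,y)-u(t,x)\leq K(t)\,(y-x)\quad\text{for }x<y,\qquad K(t)=\frac1t+\frac{1+tMe^t}{2}.
\end{equation}
If $v$ is the weak entropy solution with initial data $\bar v\in\LL^1(\R)$, then
\begin{equation}\label{stab}
\norm{u(t,\cdot)-v(t,\cdot)}_1\leq e^t\norm{\bar u-\bar v}_1\qquad\text{for all }t>0.
\end{equation}
\end{theorem}

Since $K(t)\leq\frac1t+2+2t+4tMe^t$, this contains \cite[Theorem 1.2]{GN}. In \eqref{Ol} we take the left-continuous representative of $u(t,\cdot)$. Recall that for $f\in\LL^1_{loc}(\R)$ the distributional inequality $f_x\leq C$ holds if and only if, for each $r>0$, one has $f(x+r)-f(x)\leq Cr$ for a.e.\ $x$. In that case $f(x)-Cx$ has a non-increasing, left-continuous representative.

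Our $n$-th approximation solves Burgers' equation with the data truncated at height $n$ and the source computed from the previous approximation. This sequence is Cauchy in $C([0,T];\LL^1(\R))$, so no compactness argument is needed and the limit is automatically continuous in time. For \eqref{Ol}, we compare a solution $w$ of Burgers' equation with a source to
\[
w(t,x+\xi(t))-\xi'(t),
\]
which is the same solution seen from an accelerated frame. If $\xi'=K\xi$, the inequality ``$\leq w(t,x)$'' for this function is precisely the Oleinik inequality. The only result we quote is Kru\v{z}kov's theory for bounded data and a prescribed bounded source.

The individual ingredients have precedents. Deriving regularity from a symmetry and an order-preserving flow is an idea of B\'enilan and Crandall \cite{BC}, who used scaling. The invariance of the forced Burgers equation under accelerated frames is classical. For zero source and linear $\xi$, our argument is a proof of Oleinik's inequality \cite{O} by Galilean invariance, for which we claim no novelty. It parallels the proof of semiconcavity of value functions by perturbing minimizers \cite{CS}. From \cite{GN} we keep the observation that a one-sided slope bound and an $\LL^1$ bound control the slope of the source (Lemma~\ref{lemG}), and also the uniqueness argument.

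Section~\ref{sec2} contains the iteration and its estimates. In Section~\ref{sec3} we pass to the limit and prove Theorem~\ref{main}.

\section{Successive approximations and a priori estimates}\label{sec2}

All estimates come from the local balance law
\begin{equation}\label{B}
w_t+\Big(\frac{w^2}{2}\Big)_x=g(t,x),
\end{equation}
so we begin with the facts about it that we need.

\step{1. Burgers' equation with a prescribed source.}
Let $g$ be measurable and bounded on every strip $[0,T]\times\R$. A \emph{solution with source $g$} is a function $w\in C([0,\infty[\,;\LL^1_{loc}(\R))$ that is bounded on every such strip and satisfies \eqref{entropy} with $w$ in place of $u$.

The next result is the classical theorem of Kru\v{z}kov \cite{K}. For measurable sources see \cite[Lemma 2.2, Theorems 2.6 and 3.3]{EJ}, with zero diffusion.

\begin{theorem}\label{Kr}
For every such $g$ and every $\bar w\in\LL^\infty(\R)$ there is a unique solution with source $g$ and $w(0,\cdot)=\bar w$. If $w,z$ are solutions with sources $g,h$, and $|w|,|z|\leq N$ on $[0,T]\times\R$, then for $0\leq t\leq T$ and $a<b$,
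\begin{equation}\label{cone}
\int_a^b(z-w)^+(t,x)\,dx\leq\int_{a-Nt}^{b+Nt}\Big[(z-w)^+(0,x)+\int_0^t(h-g)^+(s,x)\,ds\Big]dx .
\end{equation}
\end{theorem}

By monotone convergence, $a$ and $b$ may be infinite. In particular,
\begin{equation}\label{comp}
z(0,\cdot)\leq w(0,\cdot)\ \text{ and }\ h\leq g\quad\Longrightarrow\quad z(t,\cdot)\leq w(t,\cdot)\ \text{ for all }t\geq0,
\end{equation}
and, adding \eqref{cone} to the inequality with $w$ and $z$ exchanged,
\begin{equation}\label{contr}
\norm{w(t,\cdot)-z(t,\cdot)}_1\leq\norm{w(0,\cdot)-z(0,\cdot)}_1+\int_0^t\norm{g(s,\cdot)-h(s,\cdot)}_1ds .
\end{equation}
Comparing $w$ with the zero solution on half-lines in the same way gives
\[
\sup_{t\leq T}\int_{|x|>R+NT}|w(t,x)|\,dx\leq\int_{|x|>R}\Big[|w(0,x)|+\int_0^T|g(s,x)|\,ds\Big]dx .
\]
Hence $w\in C([0,\infty[\,;\LL^1(\R))$ whenever $w(0,\cdot)\in\LL^1(\R)$ and $g$ is integrable on every strip.

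As in the kinetic formulation of conservation laws, it is convenient to treat $k$ as a variable. For $w,g$ locally bounded on $]0,\infty[\times\R$, set
\[
\E(w,g;\psi)=\iiint\Big[|w-k|\Big(\psi_t+\frac{w+k}{2}\,\psi_x\Big)+\sign(w-k)\,g\,\psi\Big]\,dx\,dt\,dk .
\]
The inequalities \eqref{entropy} for $w$ are equivalent to
\begin{equation}\label{avg}
\E(w,g;\psi)\geq0\qquad\text{for all }\ 0\leq\psi\in C^1_c(]0,\infty[\times\R^2).
\end{equation}
Indeed, \eqref{avg} follows from \eqref{entropy} by integration in $k$. Conversely, take $\psi=\phi(t,x)\rho_\ve(k-k_0)$ with an even mollifier $\rho_\ve\geq0$, and let $\ve\to0$. Dominated convergence gives \eqref{entropy} at $k_0$, because $\int\sign(w-k)\rho_\ve(k-k_0)\,dk\to\sign(w-k_0)$ at every point, including those where $w=k_0$.

\step{2. The iteration and its $\LL^1$ estimates.}
Let $\bar u_n=\max\{-n,\min\{\bar u,n\}\}$ for $n\geq0$, and put $u_0=g_0=0$. For $n\geq1$ let $u_n$ be the solution of \eqref{B} with initial data and source
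\begin{equation}\label{iter}
u_n(0,\cdot)=\bar u_n,\qquad g_n=G_x*u_{n-1}.
\end{equation}
For every $f\in\LL^1(\R)$ we have
\begin{equation}\label{young}
\norm{G_x*f}_1\leq\norm f_1,\qquad \norm{G_x*f}_\infty\leq\tfrac12\norm f_1,\qquad\norm{G*f}_\infty\leq\tfrac12\norm f_1 .
\end{equation}
Thus, if $u_{n-1}\in C([0,\infty[\,;\LL^1(\R))$, then $g_n$ is bounded and integrable on every strip. By Step 1, $u_n$ is well defined and again lies in $C([0,\infty[\,;\LL^1(\R))$.

Set $d_0=0$ and $d_n(t)=\norm{u_n(t,\cdot)-u_{n-1}(t,\cdot)}_1$ for $n\geq1$. By \eqref{contr} and \eqref{young},
\begin{equation}\label{dn}
d_n(t)\leq\norm{\bar u_n-\bar u_{n-1}}_1+\int_0^td_{n-1}(s)\,ds .
\end{equation}
Since $\sum_{n\geq1}|\bar u_n-\bar u_{n-1}|=|\bar u|$, the sums $D_n=d_0+\dots+d_n$ satisfy $D_n(t)\leq M+\int_0^tD_{n-1}(s)\,ds$. Induction on $n$ gives
\begin{equation}\label{L1n}
\norm{u_n(t,\cdot)}_1\leq D_n(t)\leq Me^t .
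\end{equation}
Inserting this bound in \eqref{dn}, we obtain for every $T>0$
\begin{equation}\label{cauchy}
\sum_{n\geq1}\ \max_{0\leq t\leq T}d_n(t)\leq M+\int_0^TMe^s\,ds<\infty .
\end{equation}

\step{3. The one-sided Lipschitz bound.}
With $K$ as in \eqref{Ol}, we shall show that
\begin{equation}\label{Oln}
\partial_xu_n(t,\cdot)\leq K(t)\qquad\text{for all }t>0,\ n\geq0 .
\end{equation}
The first lemma passes from the slope of the source to the slope of the solution, and the second goes in the opposite direction.

\begin{lemma}\label{lemO}
Let $w$ be a solution with source $g$, and let $K(t)=\frac1t+\beta(t)$ with $\beta\in C^\infty([0,\infty[)$. If $g_x(t,\cdot)\leq K'(t)+K(t)^2$ for all $t>0$, then $w_x(t,\cdot)\leq K(t)$ for all $t>0$.
\end{lemma}

\begin{proof}
For $\ve>0$ let $\xi(t)=\ve t\exp\big(\int_0^t\beta(s)\,ds\big)$. This function is smooth on $[0,\infty[$, with $\xi(0)=0$ and $\xi'(0)=\ve$. For $t>0$ it is positive and satisfies
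\[
\xi'=K\xi,\qquad \xi''=(K'+K^2)\,\xi .
\]
Define
\[
z(t,x)=w(t,x+\xi(t))-\xi'(t),\qquad h(t,x)=g(t,x+\xi(t))-\xi''(t).
\]
We check that $z$ is a solution with source $h$. Boundedness on strips and continuity in $\LL^1_{loc}(\R)$ are inherited from $w$ and $g$. Given $\psi$ as in \eqref{avg}, let $\tilde\psi(t,x,k)=\psi(t,x-\xi(t),k-\xi'(t))$. The substitution $(x,k)\mapsto(x+\xi,k+\xi')$ in $\E(w,g;\tilde\psi)$ turns
\[
w-k,\qquad \frac{w+k}2,\qquad g,\qquad\tilde\psi_t
\]
respectively into
\[
z-k,\qquad\frac{z+k}2+\xi',\qquad h+\xi'',\qquad\psi_t-\xi'\psi_x-\xi''\psi_k .
\]
The terms containing $\xi'\psi_x$ cancel, and therefore
\[
0\leq\E(w,g;\tilde\psi)=\E(z,h;\psi)-\iiint\xi''(t)\,\partial_k\big(|z-k|\,\psi\big)\,dx\,dt\,dk=\E(z,h;\psi),
\]
as required.

Now $z(0,\cdot)=w(0,\cdot)-\ve$, and $h\leq g$ because $g(t,x+\xi)-g(t,x)\leq(K'+K^2)\xi=\xi''$. By \eqref{comp} we get $z(t,\cdot)\leq w(t,\cdot)$, that is,
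\[
w(t,x+\xi(t))-w(t,x)\leq K(t)\,\xi(t)\qquad\text{for a.e.\ }x .
\]
For fixed $t>0$, the number $\xi(t)$ takes every positive value as $\ve$ varies.
\end{proof}

\begin{lemma}\label{lemG}
If $f\in\LL^1(\R)$ and $f_x\leq C$, then
\[
\norm f_\infty\leq\norm f_1+\tfrac12C,\qquad (G_x*f)_x\leq\tfrac32\norm f_1+\tfrac12C .
\]
\end{lemma}

\begin{proof}
Integrating $f(x+r)-Cr\leq f(x)\leq f(x-r)+Cr$ over $0<r<1$ gives the first bound. The second follows from it, from $(G_x*f)_x=f+G*f$, and from \eqref{young}.
\end{proof}

We now prove \eqref{Oln} by induction, the case $n=0$ being trivial. Write $m=Me^t$ and $\beta=\frac12(1+tm)$, so that $K=\frac1t+\beta$. Since $\beta'\geq\frac m2$ and $\beta\geq\frac12$,
\[
K'+K^2=\beta'+\frac{2\beta}{t}+\beta^2\geq\frac m2+\Big(\frac1t+m\Big)+\frac\beta2\geq\frac32m+\frac12K .
\]
If \eqref{Oln} holds for $n-1$, then Lemma~\ref{lemG} and \eqref{L1n} yield
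\[
\partial_xg_n\leq\tfrac32m+\tfrac12K\leq K'+K^2,
\]
and Lemma~\ref{lemO} gives \eqref{Oln} for $n$.

Finally, \eqref{L1n}, \eqref{Oln} and Lemma~\ref{lemG} imply
\begin{equation}\label{Linf}
\norm{u_n(t,\cdot)}_\infty\leq Me^t+\tfrac12K(t)\qquad\text{for all }t>0,\ n\geq0 .
\end{equation}

\section{Existence, uniqueness and stability}\label{sec3}

It remains to let $n\to\infty$ and to compare two arbitrary solutions.

\begin{proof}[Proof of Theorem~\ref{main}]\leavevmode

\step{1. The limit and its bounds.}
By \eqref{cauchy}, the sequence $u_n$ converges in $C([0,T];\LL^1(\R))$, for every $T>0$, to a function $u$, and $u(0,\cdot)=\lim_n\bar u_n=\bar u$. For each fixed $t>0$, the bounds \eqref{L1n}, \eqref{Oln} and \eqref{Linf} are preserved under convergence in $\LL^1(\R)$. This proves \eqref{L1}, \eqref{Ol} and property (i) of Definition~\ref{def}.

\step{2. The entropy inequality.}
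Fix $\psi$ as in \eqref{avg}, so that $\E(u_n,g_n;\psi)\geq0$ for all $n$. By \eqref{young}, $g_n\to G_x*u$ uniformly on every strip. By \eqref{Linf}, the $u_n$ are uniformly bounded on the support of $\psi$. Along a subsequence $u_n\to u$ a.e., and then $\sign(u_n-k)\to\sign(u-k)$ for a.e.\ $(t,x,k)$, since the graph $\{k=u(t,x)\}$ is a null set. Dominated convergence gives $\E(u,G_x*u;\psi)\geq0$. By the equivalence of \eqref{avg} and \eqref{entropy}, $u$ is a weak entropy solution.

\step{3. Stability and uniqueness.}
Let $u,v$ be any two weak entropy solutions, with data $\bar u,\bar v$. The function $Z(t)=\norm{u(t,\cdot)-v(t,\cdot)}_1$ is continuous on $[0,\infty[$. After a shift of the initial time to any $s>0$, both $u$ and $v$ are solutions of \eqref{B} in the sense of Section~\ref{sec2}, with sources $G_x*u$ and $G_x*v$. Hence \eqref{contr} and \eqref{young} give
\[
Z(t)\leq Z(s)+\int_s^tZ(\tau)\,d\tau\qquad\text{for }0<s\leq t .
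\]
Letting $s\to0$ and applying Gronwall's lemma, we obtain \eqref{stab}. Uniqueness is the case $\bar u=\bar v$.
\end{proof}

\end{document}
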